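\documentclass[letterpaper,journal,9pt,final]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\SNR}{\mathrm{SNR}}
\DeclareMathOperator{\trace}{trace}

\title{On the Reciprocal-Cost Approach \\
to Certainty-Equivalence LQR Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Certainty equivalence is the most basic way to design a linear quadratic
regulator (LQR) from data: fit a model by least squares and optimize as if
the model were exact. D\"orfler, Tesi, and De Persis proved that this design
is feasible, stabilizing, and nearly optimal once the signal-to-noise ratio
(SNR) is large enough, whatever the noise statistics. We give a short and
self-contained proof of their theorem. It rests on one observation: the
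reciprocal of the LQR cost, set to zero for unstable closed loops, is a
globally Lipschitz function of the model, with a constant that depends only
on the weights. Feasibility, stability, and performance then follow from a
single chain of three inequalities. The proof also delivers an explicit SNR
threshold, which is linear in the optimal cost. A scalar example shows that
our constant is sharp for feasibility and within a factor of two of the best
possible for stability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper revisits the \emph{certainty-equivalence} design of a
\emph{linear quadratic regulator} (LQR) from noisy data. The main theorem of
D\"orfler, Tesi, and De Persis \cite[Section~IV-B]{DTD} states that the
resulting controller is stabilizing and meets any prescribed sub-optimality
gap if the \emph{signal-to-noise ratio} (SNR) is large enough. Proofs of such
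statements can be divided into \emph{Riccati-based} ones, which track how the
optimal controller moves with the model, and \emph{Lyapunov-based} ones,
which evaluate a fixed controller on two models.

The Riccati-based route bounds in turn the perturbation of the Riccati
solution, of the gain, of the closed loop, and of the cost. The first step
has been carried out by operator-theoretic arguments \cite{KPC,MTR}, by
differential inequalities \cite{SF,PSAB}, and recently in the frequency
domain \cite{NBS}; see also \cite{VZL} for semidefinite weights. This route
is long, and its reward is a gap that is quadratic in the model error. The
Lyapunov-based route of \cite{DT,DTD} is more elementary and gives a linear
gap. It uses two lemmas, one for feasibility and one for stability, each
conditional on a matrix inequality involving the noise. One of these
conditions involves the computed solution as well, so a further argument is
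needed to bound that solution independently of the data.

In this paper, we show that the two lemmas, their conditions, and the further
argument can all be replaced by one unconditional inequality: the
\emph{reciprocal} of the cost is Lipschitz in the model, uniformly over all
gains, stabilizing or not. Certainty equivalence thus maximizes a uniform
approximation of the true objective, and it loses at most twice the
approximation error. This proves the theorem of \cite{DTD} under its original
hypotheses, together with the $\SNR^{-1}$ rate noted there, and with explicit
constants. The proof of the inequality retains from \cite{DT,DTD} the device
of rescaling a Lyapunov certificate; Remark~\ref{rem:credit} details this and
other antecedents.

The paper is structured as follows. Section~\ref{sec:problem} recalls the
setting. Section~\ref{sec:analysis} states and proves the theorem.
Section~\ref{sec:discussion} compares the proof with earlier ones and lists
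some consequences. Section~\ref{sec:example} tests the constants on an
example, and Section~\ref{sec:conclusions} offers closing remarks.

\section{Problem formulation: LQR cost \& certainty-equivalence design}
\label{sec:problem}

We adopt the setting of \cite{DTD}. For matrices, $\|\cdot\|$ is the induced
2-norm, $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the
semidefinite order.

\subsection{The LQR cost as a function of model and gain}

The plant is
\begin{equation} \label{eq:sys}
x(k+1) = Ax(k)+Bu(k)+d(k) \,,
\end{equation}
with $x \in \real^n$, $u \in \real^m$, and $(A,B)$ stabilizable. Fix weights
$Q \succ 0$ and $R \succ 0$. Under the feedback $u=Kx$, let $\mathscr T(K)$
be the transfer function from $d$ to $(Q^{1/2}x,R^{1/2}u)$. The optimal gain
$K_\star$ minimizes the $\mathcal H_2$-norm $\|\mathscr T(K)\|_2$ among the
gains for which $A+BK$ is Schur. We use the shorthands
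\[
F_\star := \begin{bmatrix} B & A \end{bmatrix}, \quad
L := \begin{bmatrix} K \\ I \end{bmatrix}, \quad
S := \begin{bmatrix} R & 0 \\ 0 & Q \end{bmatrix},
\]
and we let $\mu>0$ be the smallest eigenvalue of $S$.

A \emph{model} is any matrix $F \in \real^{n \times (m+n)}$. Its closed-loop
matrix is $FL$, and its LQR program is
\begin{equation} \label{eq:LQR}
\begin{aligned}
\underset{P \succeq I,\,K}{\text{minimize}} \quad
& \trace(SLPL^\top) \\
\text{subject to} \quad & (FL)P(FL)^\top \preceq P-I \,.
\end{aligned}
\end{equation}
Note that the objective equals $\trace(QP+K^\top RKP)$. We denote by
$J(F,K) \in (0,\infty]$ the infimum in \eqref{eq:LQR} over $P$ for fixed $K$,
so that $J(F,K)=\infty$ if no $P$ is feasible. The following textbook facts
say that \eqref{eq:LQR} does describe the LQR problem.

\smallskip
\begin{lemma} (\textbf{\emph{Standard facts}}) \label{lem:standard}
\begin{enumerate}
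\item[(i)] $J(F,K)$ is finite if and only if $FL$ is Schur, and then the
infimum is attained. For stabilizing $K$, we have
$J(F_\star,K)=\|\mathscr T(K)\|_2^2$.
\item[(ii)] If \eqref{eq:LQR} is feasible, then it has an optimal solution.
\end{enumerate}
\end{lemma}
\smallskip

\emph{Proof}. Included in the Appendix for completeness. \quad $\Box$

\subsection{Least-squares identification \& signal-to-noise ratio}

Given an experiment of length $T$ on \eqref{eq:sys}, let $U_0$, $X_0$, $D_0$,
and $X_1$ have the columns $u(k)$, $x(k)$, $d(k)$, and $x(k+1)$,
respectively, for $k=0,\dots,T-1$. Nothing is assumed about $d$. Then
\begin{equation} \label{eq:data}
X_1 = F_\star W_0 + D_0 \,, \qquad
W_0 := \begin{bmatrix} U_0 \\ X_0 \end{bmatrix}.
\end{equation}
Under the identifiability condition
\begin{equation} \label{eq:rank}
\operatorname{rank} W_0 = n+m \,,
\end{equation}
the pseudoinverse $W_0^\dagger$ is a right inverse of $W_0$ of norm
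$1/\sigma_{\min}(W_0)$, and the least-squares model is
$\hat F := X_1W_0^\dagger$. The \emph{certainty-equivalence program} is
\eqref{eq:LQR} with $F=\hat F$.

Set $\SNR := \sigma_{\min}(W_0)/\sigma_{\max}(D_0)$, with $\SNR=\infty$ if
$D_0=0$. Here and below, $1/\infty=0$. By \eqref{eq:data},
\begin{equation} \label{eq:error}
\|\hat F - F_\star\| = \|D_0W_0^\dagger\| \leq 1/\SNR \,.
\end{equation}

\section{Robustness and performance analysis via the reciprocal cost}
\label{sec:analysis}

\subsection{Preliminary observations}

If $J(\hat F,\cdot)$ were uniformly close to $J(F_\star,\cdot)$, a minimizer
of the former would nearly minimize the latter, and we would be done. In
general this fails however small the noise, because $J$ blows up at the
stability boundary and this boundary moves with the model. We therefore work
with the \emph{reciprocal cost}
\[
\varphi(F,K) := \frac{\mu}{J(F,K)} \in [0,\infty) \,.
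\]
Minimizing $J$ is the same as maximizing $\varphi$. Moreover,
$\varphi(F,K)>0$ exactly when $FL$ is Schur. A positive lower bound on
$\varphi$ thus certifies stability and performance at once.

\subsection{Main result with an explicit threshold}

The following is the main theorem of \cite{DTD}, where the existence of a
threshold $\nu$ is asserted without a formula. Our threshold depends on the
plant only through the normalized optimal cost
\[
\kappa := \frac{\|\mathscr T(K_\star)\|_2^2}{\mu}
= \frac{1}{\varphi(F_\star,K_\star)} \,.
\]

\begin{theorem} \label{thm:main}
(\textbf{\emph{Feasibility, stability, and sub-optimality gap}})
Suppose that the data satisfy \eqref{eq:rank}. Let $\varepsilon>0$ and
\[
\nu := 4\kappa\,(1+1/\varepsilon) \,.
\]
If $\SNR>\nu$, then the certainty-equivalence program is feasible and has an
optimal solution. For every such solution $(\overline P,\overline K)$, the
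gain $\overline K$ stabilizes \eqref{eq:sys}, and
\begin{equation} \label{eq:gap}
\frac{\|\mathscr T(\overline K)\|_2^2-\|\mathscr T(K_\star)\|_2^2}
{\|\mathscr T(K_\star)\|_2^2}
\leq \frac{4\kappa}{\SNR-4\kappa} \leq \varepsilon \,.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

We need a single estimate, which carries no stability or smallness
assumption.

\smallskip
\begin{lemma} (\textbf{\emph{The reciprocal cost is Lipschitz}})
\label{lem:lip}
For all models $F,F'$ and every gain $K$,
\[
|\varphi(F',K)-\varphi(F,K)| \leq 2\,\|F'-F\| \,.
\]
\end{lemma}
\smallskip

\emph{Proof}. Write $\varphi:=\varphi(F,K)$, $\delta:=\|F'-F\|$, and
$\theta:=2\delta+\delta^2$. We first show that
\begin{equation} \label{eq:onesided}
\varphi(F',K) \geq \varphi-\theta \,.
\end{equation}
This is trivial if $\varphi\leq\theta$, so assume $\varphi>\theta$. Let $P$
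attain the finite cost $J(F,K)$, and put $M:=LP^{1/2}$. Then
\begin{equation} \label{eq:norms}
\|FM\|^2 \leq \|P\| \leq \|M\|^2 \leq 1/\varphi \,.
\end{equation}
The three inequalities hold because $(FM)(FM)^\top\preceq P-I$, because
$P^{1/2}$ is a block of $M$, and because
$J(F,K)=\trace(SMM^\top)\geq\mu\|M\|^2$, respectively. Expanding
$F'M=FM+(F'-F)M$ and using \eqref{eq:norms}, we get
\begin{align*}
(F'M)(F'M)^\top
&\preceq P-I+\big(2\delta\|FM\|\|M\|+\delta^2\|M\|^2\big)I \\
&\preceq P-(1-\theta/\varphi)\,I \,.
\end{align*}
The left-hand side is $(F'L)P(F'L)^\top$. Hence $P/(1-\theta/\varphi)$ is
feasible for the model $F'$ and the gain $K$. It follows that
$J(F',K)\leq J(F,K)/(1-\theta/\varphi)$, which is \eqref{eq:onesided}.

By symmetry, $|\varphi(F',K)-\varphi(F,K)|\leq2\delta+\delta^2$. Applying
this bound to $N$ equal pieces of the segment from $F$ to $F'$ and summing
improves it to $2\delta+\delta^2/N$. Let $N\to\infty$.
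\quad $\blacksquare$
\smallskip

We turn to the theorem. By \eqref{eq:error} and Lemma~\ref{lem:lip}, the
functions $\varphi(\hat F,\cdot)$ and $\varphi(F_\star,\cdot)$ differ by at
most $2/\SNR$ everywhere. In particular,
$\varphi(\hat F,K_\star)\geq1/\kappa-2/\SNR>0$, so the certainty-equivalence
program is feasible, and it has a solution by Lemma~\ref{lem:standard}(ii).
The gain $\overline K$ of any solution maximizes $\varphi(\hat F,\cdot)$.
Therefore
\begin{equation} \label{eq:chain}
\begin{aligned}
\varphi(F_\star,\overline K)
&\geq \varphi(\hat F,\overline K)-\frac{2}{\SNR} \\
&\geq \varphi(\hat F,K_\star)-\frac{2}{\SNR}
\;\geq\; \frac{1}{\kappa}-\frac{4}{\SNR} \,.
\end{aligned}
\end{equation}
The right-hand side is positive, so $\overline K$ is stabilizing. Multiplied
by $\kappa$, \eqref{eq:chain} reads
$\|\mathscr T(K_\star)\|_2^2/\|\mathscr T(\overline K)\|_2^2
\geq 1-4\kappa/\SNR$. This is the first inequality in \eqref{eq:gap}, and the
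second follows from $\SNR>\nu$. \quad $\blacksquare$
\smallskip

\begin{remark}[Origin of the ingredients] \label{rem:credit}
Absorbing a model error by rescaling $P$ is the device of \cite{DT,DTD}.
Bounding the Gramian, or the joint input-state covariance $MM^\top$, by the
cost is familiar from \cite{FGKM,CHKLMT}, and \cite{DTD} uses bounds of this
kind too. Lemma~\ref{lem:lip} is related to classical sensitivity estimates
for the Lyapunov equation \cite{GLKH} and to the Lipschitz continuity of the
separation of two matrices \cite{Stewart}. It can also be read as an
integrated, fixed-gain form of the self-bounding principle of \cite{SF},
where the derivative of the Riccati solution is bounded by a power of its
norm. What we add is the unconditional bound on $1/J$, with a constant free
of both gain and model, and the resulting reduction of the theorem to
\eqref{eq:chain}. \hfill $\square$
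\end{remark}

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with earlier proofs}

The main obstacle in proving Theorem~\ref{thm:main} is that $\overline K$
depends on the noise. A perturbation bound whose constants depend on the gain
is of no use at $\overline K$ until $\overline K$ has been located. In
\cite{MTR,SF} this is done by Riccati perturbation theory. In \cite{NBS},
which also compares the costs of a fixed gain on two models, the constants of
the perturbed optimal closed loop are controlled by invoking continuity of
the Riccati solution. In \cite{DTD} it is done by extracting bounds on
$\overline P$ and $\overline K$ from the feasibility lemma and inserting them
into the condition of the stability lemma.

Lemma~\ref{lem:lip} has the same constant for every gain, so this step
disappears. Since the lemma is symmetric in the two models and covers
unstable closed loops, feasibility and stability need no separate treatment
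either. The Riccati equation and the parameterization of the closed loop by
data matrices play no role, and the data enter only through
\eqref{eq:error}.

The mere existence of $\nu$ can also be deduced by quoting continuity of the
stabilizing Riccati solution, which leaves the work to that result, or by a
compactness argument. Neither gives a threshold or a rate by itself.

\subsection{Scaling of the threshold and the gap}

The proof shows that $\SNR>2\kappa$ suffices for feasibility, and that
$\SNR>4\kappa$ suffices for stability and for the first inequality in
\eqref{eq:gap}. For $\SNR\geq8\kappa$ the gap is thus at most
$8\kappa/\SNR$, an explicit form of the rate in \cite[Section~V-A]{DTD}.

Like \cite{DTD}, we do not recover the quadratic rate of \cite{MTR,SF}, which
is better for very small noise. As for thresholds, ours is linear in the
optimal cost, which is the trace of the Riccati solution. The condition in
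\cite[Section~2.2]{PSAB} involves instead the cube of its operator norm.
Since the trace can grow with the state dimension, neither dominates in
general.

\subsection{Direct data-driven formulations}

The direct program of \cite[Section~III-B]{DTD} replaces $FL$ in
\eqref{eq:LQR} by $X_1G$, subject to $W_0G=L$ and
$(I-W_0^\dagger W_0)G=0$. As observed there, these constraints amount to
$G=W_0^\dagger L$, whence $X_1G=\hat FL$. Theorem~\ref{thm:main} therefore
holds verbatim for the direct program. It also holds for the regularized
program of \cite{DTD} whenever the penalty on $(I-W_0^\dagger W_0)G$ is
exact.

\subsection{Data-dependent stability and performance test}

Suppose that a bound $\|D_0\|\leq\bar d$ is known. Both
$\delta:=\bar d/\sigma_{\min}(W_0)$ and
$\hat\kappa:=J(\hat F,\overline K)/\mu$ can be computed from data.
Lemma~\ref{lem:lip} and the optimality of $\overline K$ for $\hat F$ give
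\[
\varphi(F_\star,\overline K)\geq\frac{1}{\hat\kappa}-2\delta \,, \qquad
\varphi(F_\star,K_\star)\leq\frac{1}{\hat\kappa}+2\delta \,.
\]
Hence the test $2\delta\hat\kappa<1$ certifies that $\overline K$ is
stabilizing, with a sub-optimality gap of at most
$4\delta\hat\kappa/(1-2\delta\hat\kappa)$. This complements the test in
\cite[Section~V-E]{DTD}.

\section{A scalar case study}
\label{sec:example}

Take $n=m=1$, $Q=R=1$, $B=0$, and $A=a\in(0,1)$. Then
$J(F_\star,K)=(1+K^2)/(1-a^2)$, so $K_\star=0$ and $\kappa=1/(1-a^2)$. Run an
experiment of length $T=2$ with $x(0)=1$, $u(0)=1$, $u(1)=-1$, and
$d(0)=d(1)=1-a$. The state stays at $1$, and
\[
W_0=\begin{bmatrix}1&-1\\1&1\end{bmatrix}, \qquad
\SNR=\frac{1}{1-a}=(1+a)\,\kappa \,.
\]
The least-squares model $\hat F=\begin{bmatrix}0&1\end{bmatrix}$ is not
stabilizable, so the certainty-equivalence program is infeasible. Letting
$a\to1$ shows that no condition $\SNR>c\,\kappa$ with a universal constant
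$c<2$ guarantees feasibility. Thus our constant $2$ for feasibility is sharp,
and our constant $4$ for stability is at most twice the best one. Finally,
\[
\varphi(F_\star,0)-\varphi(\hat F,0)=1-a^2=(1+a)\,\|\hat F-F_\star\| \,,
\]
so the constant in Lemma~\ref{lem:lip} is sharp as well.

\section{Conclusions}
\label{sec:conclusions}

We have derived the robustness and performance theorem of \cite{DTD} from one
Lipschitz estimate for the reciprocal of the LQR cost. The argument is
elementary, needs no information on the location of the certainty-equivalence
gain, and yields explicit thresholds. We leave open the best constant in the
stability threshold, which lies between $2$ and $4$, and whether the
quadratic rate admits an equally short proof.

\appendix[Proof of Lemma \ref{lem:standard}]

(i) Let $C:=FL$. If $P$ is feasible, iterating $P\succeq I+CPC^\top$ gives
$P\succeq\sum_{k=0}^{t}C^k(C^k)^\top$ for every $t$. Hence the series
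$P_0:=\sum_{k\geq0}C^k(C^k)^\top$ converges, $C$ is Schur, and
$P\succeq P_0$. Conversely, if $C$ is Schur, then $P_0$ is well defined and
feasible, since $P_0=I+CP_0C^\top$. The objective is monotone in $P$, so
$P_0$ attains the infimum, and
\[
J(F,K)=\sum_{k\geq0}\|S^{1/2}LC^k\|_F^2 \,.
\]
For $F=F_\star$ this is the energy of the impulse response of
$\mathscr T(K)$, which equals $\|\mathscr T(K)\|_2^2$ by Parseval's identity.

(ii) The feasible set is closed and the objective is continuous. Since
$P\succeq I$, the objective is at least $\mu(\trace P+\|K\|_F^2)$. Its
feasible sublevel sets are therefore compact, and the minimum is attained.
\quad $\blacksquare$

\end{document}
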